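# Second-order bias of nearest neighbour matching: a short leave-one-out proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matching estimators fill in missing outcomes by averaging over $k$ nearest neighbours, and their accuracy in several dimensions is limited by their conditional bias. Viel, Truquet and Yamane (2025) proved that the second moment of this bias is $O((k/n)^{\min\{4/d,3\}})$, even when the target distribution reaches the boundary of the source support. We give a short, self-contained proof of their theorem under the same assumptions. Removing one observation reduces both the mean and the variance of the bias to moments of a single Beta variable, so the joint law of two nearest neighbours is never needed. The resulting bound, of order $(k/n)^{4/d}+n^{-1}(k/n)^{2/d}$, has explicit constants and is sharper in dimension one. Their bias expansion and their bound for average treatment effects follow in a few more lines.

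**Index Terms.** Nearest neighbour matching, covariate shift, boundary bias, Efron–Stein inequality.

## I. Introduction

Many statistical problems call for the mean of an outcome over a population in which only covariates are recorded. Examples are risk estimation under covariate shift (Shimodaira, 2000) and the estimation of treatment effects (Abadie and Imbens, 2006; Lin et al., 2023). Matching deals with them by borrowing outcomes from the nearest labelled observations.

Let $(X_j,Y_j)_{j\le n}$ be an i.i.d. sample in $\mathbb R^d\times\mathbb R$ with covariate law $P$. Let $(X_l^*)_{l\le m}$ be an independent i.i.d. sample from $Q$, whose unobserved labels obey the same conditional law. The quantity of interest is $e(h)=\mathbb E[h(X^*,Y^*)]$. Writing $\mathcal N(x)$ for the indices of the $k$ points among $X_1,\dots,X_n$ closest to $x$, we consider
$$
\hat e_1(h)=\frac1m\sum_{l=1}^m h(X_l^*,\hat Y_l^*),\qquad
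\hat e_2(h)=\frac1m\sum_{l=1}^m\frac1k\sum_{j\in\mathcal N(X_l^*)}h(X_j,Y_j),
$$
where $\hat Y_l^*$ is the label of an index drawn uniformly from $\mathcal N(X_l^*)$. The first estimator is due to Portier et al. (2024), and the second is the usual matching estimator.

For a Lipschitz regression function, the conditional bias of both estimators is $O((k/n)^{1/d})$. With two derivatives, Abadie and Imbens (2006) found an expected bias of order $n^{-2/d}$ for fixed $k$, provided that $Q$ stays away from the boundary of the support of $P$. Viel, Truquet and Yamane (2025), cited below as VTY, replaced this restriction by a mild geometric condition and bounded the second moment of the bias. Azadkia et al. (2025) carried their argument over to a graph-based correlation coefficient. Viel (2026) obtained second-order rates on unbounded supports, a generality that we do not pursue. We have not examined the proofs of that last paper, and our comparison of proofs is with VTY.

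The proof in VTY expands the squared bias as a double integral over two target points. When the two nearest neighbour balls are disjoint, it uses the joint density of the two neighbours, their conditional independence, and a negative correlation inequality proved by induction. When the balls meet, and near the boundary, it uses exponential bounds on truncated moments of the radii. Altogether it rests on seven lemmas and two corollaries.

This paper makes two contributions.

1. We prove Theorem 1 of VTY, for both estimators and all $1\le k\le n$, without any of those auxiliary results. We only ask what happens when the last observation joins the sample. The probabilistic inputs are the fourth moment of a Beta law and the Efron–Stein inequality, whose short proof is recalled.
2. The same computation improves the rate for $d=1$. It also gives the bias expansion of VTY under weaker assumptions.

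Several ingredients come from earlier work. The cancellation of the linear term inside the support goes back to Abadie and Imbens (2006). The treatment of the boundary layer, including inequality (8) below, is taken from VTY. The Beta law of the mass of a nearest neighbour ball is classical (Biau and Devroye, 2015). Applying the Efron–Stein inequality to nearest neighbour statistics is standard too; see Singh and Póczos (2016), Devroye et al. (2018) and Lin et al. (2023). For $k=1$ and $P=Q$, Leluc et al. (2023) reached the mean squared rate $n^{-1-2/d}$ for a related leave-one-out integration rule. What we add is the observation that these tools, applied to the conditional bias itself, make the two-point analysis unnecessary.

Section II states the results, and Section III applies them to treatment effects. Section IV concludes. The proofs are in Section V, and the Efron–Stein inequality is proved in the Appendix.

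## II. Second-order bias of matching estimators

### A. Notation and assumptions

Both $P$ and $Q$ are carried by a set $\mathbb X\subset\mathbb R^d$. We write $B(x,r)$ for the closed Euclidean ball, $|\cdot|$ for Lebesgue measure, $\omega_d=|B(0,1)|$, and $\delta(x)$ for the distance from $x$ to $\mathbb X^c$. Put
$$
\Delta(x,u)=\mathbb E[h(x,Y_1)\mid X_1=u],\qquad g(x)=\Delta(x,x),
$$
so that $e(h)=\int g\,\mathrm dQ$. The conditional bias $B_{i,n}=\mathbb E[\hat e_i(h)\mid X_1,\dots,X_n]-e(h)$ is then
$$
B_{i,n}=\frac1k\int\sum_{j\in\mathcal N(x)}f(x,X_j)\,\mathrm dQ(x),\qquad
f(x,u)=\begin{cases}\Delta(x,u)-\Delta(x,x),& i=1,\\ g(u)-g(x),& i=2.\end{cases}\tag{1}
$$

The assumptions and their labels are those of VTY.

- **(X1)** $\mathbb X$ is compact.
- **(X2)** For some $c>0$, $|B(x,r)\cap\mathbb X|\ge c\,|B(x,r)|$ whenever $x\in\mathbb X$ and $0\le r\le\operatorname{diam}\mathbb X$.
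- **(X3)** $P$ and $Q$ have Lebesgue densities satisfying $p\ge\underline p>0$ and $q\le\bar q<\infty$ on $\mathbb X$.
- **(X5)** $p$ is $K$-Lipschitz on $\mathbb X$.
- **(X6-1)** Each $\Delta(x,\cdot)$, $x\in\mathbb X$, has a $C^2$ extension to an open convex set containing $\mathbb X$. Its gradient and Hessian are bounded on the convex hull of $\mathbb X$, uniformly in $x$.
- **(X6-2)** $g$ has a $C^2$ extension to an open convex set containing $\mathbb X$.
- **(A)** $A:=\sup_{L>0}L^{1/d}\int\exp(-L\delta(x)^d)\,\mathrm dQ(x)<\infty$.

Let $v(x)$ and $H(x)$ be the gradient and Hessian of $f(x,\cdot)$ at $x$. Under (X1) and (X6-$i$), Taylor's formula gives a constant $M$ such that, for all $x,u\in\mathbb X$,
$$
|f(x,u)|\le M\|u-x\|,\qquad \|v(x)\|\le M,\qquad |f(x,u)-v(x)^\top(u-x)|\le M\|u-x\|^2.\tag{2}
$$
With $a:=c\,\underline p\,\omega_d$, Assumptions (X2) and (X3) give
$$
F_x(r):=P(B(x,r))\ge ar^d\qquad(x\in\mathbb X,\ 0\le r\le\operatorname{diam}\mathbb X).\tag{3}
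$$

**Note.** VTY also assume that $g$ is Lipschitz, which is their (X4). We do not need this separately.

### B. Rate for the bias

**Theorem 1.** *Let $i\in\{1,2\}$, and assume (X1)–(X3), (X5), (X6-$i$) and (A). For $1\le k<n$,*
$$
|\mathbb EB_{i,n}|\le 24M\Big(1+\frac K{\underline p}+3A\Big)\Big(\frac k{an}\Big)^{2/d},\qquad
\operatorname{Var}B_{i,n}\le\frac{192M^2\bar q}{c\,\underline p}\,\frac1n\Big(\frac k{an}\Big)^{2/d}.
$$
*Consequently there are constants $C,C'$, independent of $k$ and $n$, such that for all $1\le k\le n$,*
$$
\mathbb E[B_{i,n}^2]\le C\Big\{\Big(\frac kn\Big)^{4/d}+\frac1n\Big(\frac kn\Big)^{2/d}\Big\}\le C'\Big(\frac k{n+1}\Big)^{\min\{4/d,\,3\}}.\tag{4}
$$

**Note.** The outer inequality in (4) is Theorem 1 of VTY. For $d=1$, the middle term is of order $k^4/n^4+k^2/n^3$. This is $o(k^3/n^3)$ when $k\to\infty$ and $k/n\to0$.

The next result identifies the leading term when $Q$ avoids the boundary. By Rademacher's theorem, $\nabla p$ exists almost everywhere in the interior of $\mathbb X$.

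**Theorem 2.** *In addition to the assumptions of Theorem 1, suppose that the support of $Q$ lies in the interior of $\mathbb X$ and that $k/n\to0$. Set*
$$
\Psi(x)=\frac{v(x)^\top\nabla p(x)/p(x)+\frac12\operatorname{tr}H(x)}{(d+2)\,(\omega_d\,p(x))^{2/d}},\qquad
\beta_{k,n}=\frac{\Gamma(k+1+2/d)}{k!\;n^{2/d}}\int\Psi\,\mathrm dQ .
$$
*Then $\mathbb EB_{i,n}=\beta_{k,n}+o((k/n)^{2/d})$. If $d\ge3$, then also $\mathbb E[B_{i,n}^2]=\beta_{k,n}^2+o((k/n)^{4/d})$.*

**Note.** This is the expansion in Theorem 2 of VTY. The constants agree because $\sum_{\ell=1}^k\Gamma(\ell+s)/\Gamma(\ell)=\Gamma(k+1+s)/\{(1+s)\Gamma(k)\}$, and because $\theta^\top G\theta$ averages to $\operatorname{tr}G/d$ over the unit sphere. Their version also requires $k^{d+1}=o(n)$ and Hölder continuity of $\nabla p$ and of the Hessian.

## III. Application to average treatment effects

Consider $N$ i.i.d. units with covariates $X_j$, treatments $W_j\in\{0,1\}$ and potential outcomes $Y_j(0),Y_j(1)$, where $0<\mathbb P(W_1=1)<1$. Let $P_w$ be the law of $X_1$ given $W_1=w$, and let $g_w(x)=\mathbb E[Y_1(w)\mid X_1=x]$. Denote by $\mathcal N_w(x)$ the $k$ nearest neighbours of $x$ in group $w$. The bias term of the estimator of Abadie and Imbens (2006) is
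$$
B^{\rm ate}=\frac1N\sum_{j=1}^N(1-2W_j)\,b_{1-W_j}(X_j),\qquad b_w(x)=\frac1k\sum_{l\in\mathcal N_w(x)}\{g_w(X_l)-g_w(x)\}.
$$
We set $B^{\rm ate}=0$ if one group has fewer than $k$ units.

**Corollary 1.** *Suppose that, for $w=0,1$, the triple $(P,Q,g)=(P_w,P_{1-w},g_w)$ satisfies the assumptions of Theorem 1 with $i=2$. Then*
$$
\mathbb E[(B^{\rm ate})^2]\le C\{(k/N)^{4/d}+N^{-1}(k/N)^{2/d}\}.
$$

**Note.** This recovers Theorem 4 of VTY. It shows that $\sqrt N B^{\rm ate}\to0$ in $L^2$ when $d\le3$ and $k=o(N^{1-d/4})$. For $d=1$, the range of $k$ in which the bias is negligible thus widens from $o(N^{2/3})$ to $o(N^{3/4})$.

## IV. Conclusion

The second-order rate for matching comes from two separate facts. The mean of the conditional bias is small because a ball is symmetric about its centre. Its variance is small because one observation affects only the nearby target points, and this part needs neither second derivatives nor Condition (A). It would be interesting to know whether the same argument covers the unbounded supports of Viel (2026).

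## V. Proofs

We drop the index $i$ and write $B_n$ for (1). Since $P$ has a density, Fubini's theorem shows that, almost surely, the distances $\|X_j-x\|$ are distinct for $Q$-almost every $x$. Ties can therefore be ignored.

### A. Proof of Theorem 1

Let $k<n$ and put $t=(k/(an))^{1/d}$.

**Step 1: leaving one observation out.** For $x\in\mathbb X$, let $R(x)$ be the distance from $x$ to its $k$th nearest neighbour among $X_1,\dots,X_{n-1}$, and set
$$
U(x)=F_x(R(x)),\qquad I(x)=\mathbf 1(\|X_n-x\|\le R(x)).
$$
Thus $I(x)$ indicates that $n\in\mathcal N(x)$, and its conditional mean given $X_1,\dots,X_{n-1}$ is $U(x)$. By (3),
$$
R(x)\le (U(x)/a)^{1/d}.
$$

The function $F_x$ is the continuous distribution function of $\|X_1-x\|$. Hence $U(x)$ is the $k$th smallest of $n-1$ independent uniform variables, and its law is $\mathrm{Beta}(k,n-k)$ for every $x$. Let $U$ be a variable with this law, and let $\rho=(U/a)^{1/d}$. We have
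$$
\mathbb EU^4=\prod_{j=0}^3\frac{k+j}{n+j}\le24\Big(\frac kn\Big)^4 .
$$
By Jensen's inequality, $\mathbb EU^s\le24(k/n)^s$ for $0\le s\le4$. In particular,
$$
\mathbb E[U^j\rho^2]\le24\,(k/n)^j\,t^2,\qquad j=0,1,2.\tag{5}
$$

**Step 2: the mean.** Let $\varphi_x(r)=\int_{B(x,r)}f(x,u)\,\mathrm dP(u)$. Using exchangeability and then integrating out $X_n$, we get
$$
\mathbb EB_n=\frac nk\int\mathbb E[f(x,X_n)I(x)]\,\mathrm dQ(x)=\frac nk\int\mathbb E[\varphi_x(R(x))]\,\mathrm dQ(x).\tag{6}
$$
With $\kappa=1+K/\underline p$, we claim that
$$
|\varphi_x(r)|\le M F_x(r)\,\{\kappa r^2+r\,\mathbf 1(\delta(x)\le r)\}.\tag{7}
$$
If $\delta(x)\le r$, this follows from the first bound in (2). Otherwise $B(x,r)\subset\mathbb X$. Since $\int_{B(x,r)}(u-x)\,\mathrm du=0$, we can write
$$
\varphi_x(r)=\int_{B(x,r)}\{f(x,u)-v(x)^\top(u-x)\}\,\mathrm dP(u)+\int_{B(x,r)}v(x)^\top(u-x)\{p(u)-p(x)\}\,\mathrm du .
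$$
The first term is at most $Mr^2F_x(r)$ in absolute value. The second is at most $MKr^2|B(x,r)|\le MKr^2F_x(r)/\underline p$. This proves (7).

Taking $L=r^{-d}$ in (A) gives, for every $r>0$,
$$
Q(\delta\le r)\le3\int\exp(-\delta(x)^d/r^d)\,\mathrm dQ(x)\le3Ar.\tag{8}
$$
The expression in braces in (7) is nondecreasing in $r$, so we may replace $R(x)$ there by $(U(x)/a)^{1/d}$. The law of $U(x)$ does not depend on $x$, so we may replace $U(x)$ by $U$ and integrate over $x$ first. By (6), (8) and (5),
$$
|\mathbb EB_n|\le M\,\frac nk\,\mathbb E\big[U\{\kappa\rho^2+\rho\,Q(\delta\le\rho)\}\big]\le M(\kappa+3A)\,\frac nk\,\mathbb E[U\rho^2]\le24M(\kappa+3A)\,t^2 .
$$

**Step 3: the variance.** Let $B_{n-1}$ be (1) computed from $X_1,\dots,X_{n-1}$, with the same $k$. Adding $X_n$ changes the neighbours of $x$ only if $I(x)=1$. In that case $X_n$ replaces the neighbour at distance $R(x)$, and both points lie in $B(x,R(x))$. Hence, by (2),
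$$
|B_n-B_{n-1}|\le\frac{2M}k\,S,\qquad S:=\int R(x)I(x)\,\mathrm dQ(x).
$$

Write $S^2$ as an integral over pairs $(x,y)$. By symmetry, at the cost of a factor $2$, we may keep only the pairs with $R(y)\le R(x)$. For such a pair, $I(y)=1$ forces $y\in B(X_n,R(x))$. This ball has $Q$-measure at most $\bar q\,\omega_dR(x)^d\le\bar q\,U(x)/(c\underline p)$. Therefore
$$
S^2\le\frac{2\bar q}{c\underline p}\int R(x)^2\,U(x)\,I(x)\,\mathrm dQ(x).
$$
Integrating out $X_n$ turns $I(x)$ into $U(x)$, so $\mathbb ES^2\le\frac{2\bar q}{c\underline p}\,\mathbb E[U^2\rho^2]$. Since $B_n$ is symmetric in the observations, the Efron–Stein inequality (Lemma 1 in the Appendix) and (5) yield
$$
\operatorname{Var}B_n\le n\,\mathbb E[(B_n-B_{n-1})^2]\le n\cdot\frac{4M^2}{k^2}\cdot\frac{2\bar q}{c\underline p}\cdot24\,\frac{k^2}{n^2}\,t^2=\frac{192M^2\bar q}{c\underline p}\,\frac{t^2}n .
$$

**Step 4: conclusion.** For $k<n$, the first inequality in (4) follows from $\mathbb E[B_n^2]=(\mathbb EB_n)^2+\operatorname{Var}B_n$. For $k=n$, it follows from $|B_n|\le M\operatorname{diam}\mathbb X$. The second inequality holds because $1/n\le k/n\le2k/(n+1)$ and $\min\{4/d,1+2/d\}=\min\{4/d,3\}$ for every integer $d\ge1$. ∎

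### B. Proof of Theorem 2

There is $\varepsilon>0$ such that $\delta\ge\varepsilon$ on the support of $Q$. For $x$ in this support and $0<r\le\operatorname{diam}\mathbb X$, put $\psi_x(r)=\varphi_x(r)/F_x(r)^{1+2/d}$. By (7) and (3),
$$
|\psi_x(r)|\le M(\kappa+1/\varepsilon)\,a^{-2/d}.
$$

For $Q$-almost every $x$, the density $p$ is differentiable at $x$, and then
$$
f(x,x+z)\,p(x+z)=p(x)v(x)^\top z+z^\top\big\{v(x)\nabla p(x)^\top+\tfrac12p(x)H(x)\big\}z+o(\|z\|^2).
$$
We integrate over $B(0,r)$. The linear term vanishes, and $\int_{B(0,r)}zz^\top\mathrm dz=\omega_dr^{d+2}\,\mathrm{Id}/(d+2)$. Since $F_x(r)\sim\omega_d\,p(x)r^d$, it follows that $\psi_x(r)\to\Psi(x)$ as $r\to0$.

By (6), $\mathbb EB_n=\frac nk\int\mathbb E[U(x)^{1+2/d}\psi_x(R(x))]\,\mathrm dQ(x)$. Apply Hölder's inequality with exponents $4/3$ and $4$. As $\frac43(1+\frac2d)\le4$, the moment bound of Step 1 gives
$$
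\Big|\mathbb EB_n-\frac nk\,\mathbb E[U^{1+2/d}]\int\Psi\,\mathrm dQ\Big|\le24\Big(\frac kn\Big)^{2/d}\int\big\|\psi_x(R(x))-\Psi(x)\big\|_{L^4(\mathbb P)}\,\mathrm dQ(x).
$$
By (5), $R(x)\to0$ in probability, so the last integral tends to zero by bounded convergence. Moreover,
$$
\frac nk\,\mathbb E[U^{1+2/d}]=\frac{\Gamma(k+1+2/d)}{k!}\,\frac{n!}{\Gamma(n+1+2/d)} .
$$
This quantity is $O((k/n)^{2/d})$, and its last factor is equivalent to $n^{-2/d}$. The first expansion follows. For $d\ge3$, Theorem 1 gives $\operatorname{Var}B_n=o((k/n)^{4/d})$, which proves the second. ∎

### C. Proof of Corollary 1

Let $N_w$ be the size of group $w$, and let $\eta=\min_w\mathbb P(W_1=w)$. Since $B^{\rm ate}$ is bounded, we may assume $k<\eta N/2$. By Hoeffding's inequality, the event $\min_wN_w<\eta N/2$ has probability at most $2\exp(-\eta^2N/2)=O(N^{-4})$. Its contribution is absorbed by the term $(k/N)^{4/d}$.

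Outside this event, condition on the treatments. The two groups are then independent i.i.d. samples from $P_0$ and $P_1$. We have $|B^{\rm ate}|\le|\bar b_0|+|\bar b_1|$, where $\bar b_w$ is the average of $b_w$ over group $1-w$.

Given group $w$, the variable $\bar b_w$ is an average of $N_{1-w}$ i.i.d. terms. Their mean $\int b_w\,\mathrm dP_{1-w}$ is the bias (1) for a sample of size $N_w$. Also $|b_w(x)|\le MR(x)$, with $R$ computed in group $w$. Hence (5) gives
$$
\mathbb E[\bar b_w^2\mid W_1,\dots,W_N]\le\mathbb E[B_{2,n}^2]\big|_{n=N_w}+\frac{24M^2}{N_{1-w}}\Big(\frac k{aN_w}\Big)^{2/d}.
$$
Both group sizes are at least $\eta N/2$, so (4) completes the proof. ∎

## References

- A. Abadie and G. W. Imbens. Large sample properties of matching estimators for average treatment effects. *Econometrica*, 74:235–267, 2006.
- M. Azadkia, L. Chen and F. Han. Bias correction for Chatterjee's graph-based correlation coefficient. arXiv:2508.09040, 2025.
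- G. Biau and L. Devroye. *Lectures on the Nearest Neighbor Method*. Springer, 2015.
- S. Boucheron, G. Lugosi and P. Massart. *Concentration Inequalities*. Oxford University Press, 2013.
- L. Devroye, L. Györfi, G. Lugosi and H. Walk. A nearest neighbor estimate of the residual variance. *Electronic Journal of Statistics*, 12:1752–1778, 2018.
- B. Efron and C. Stein. The jackknife estimate of variance. *Annals of Statistics*, 9:586–596, 1981.
- R. Leluc, F. Portier, A. Zhuman and J. Segers. Speeding up Monte Carlo integration: control neighbors for optimal convergence. arXiv:2305.06151, 2023.
- Z. Lin, P. Ding and F. Han. Estimation based on nearest neighbor matching: from density ratio to average treatment effect. *Econometrica*, 91:2187–2217, 2023.
- F. Portier, L. Truquet and I. Yamane. Nearest neighbor sampling for covariate shift adaptation. *Journal of Machine Learning Research*, 25(410):1–42, 2024.
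- H. Shimodaira. Improving predictive inference under covariate shift by weighting the log-likelihood function. *Journal of Statistical Planning and Inference*, 90:227–244, 2000.
- S. Singh and B. Póczos. Finite-sample analysis of fixed-k nearest neighbor density functional estimators. *Advances in Neural Information Processing Systems*, 29, 2016.
- S. Viel. Nearest-neighbour matching on unbounded supports and covariate shift transfer. arXiv:2605.16027, 2026.
- S. Viel, L. Truquet and I. Yamane. Convergence rate for Nearest Neighbour matching: geometry of the domain and higher-order regularity. arXiv:2504.21633, 2025.

## Appendix

The following inequality and its proof are standard; see Efron and Stein (1981) and Boucheron et al. (2013, Section 3.1). In Step 3 it is applied with $Z=B_n$, and with $Z_j$ the bias computed without $X_j$.

**Lemma 1 (Efron–Stein).** *Let $Z,Z_1,\dots,Z_n$ be square-integrable functions of independent variables $X_1,\dots,X_n$, where $Z_j$ does not depend on $X_j$. Then $\operatorname{Var}Z\le\sum_{j=1}^n\mathbb E[(Z-Z_j)^2]$.*

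*Proof.* Let $\mathbb E_j$ denote conditional expectation given all the variables except $X_j$. By independence, the $j$th increment of the martingale $\mathbb E[Z\mid X_1,\dots,X_j]$ equals $\mathbb E[Z-\mathbb E_jZ\mid X_1,\dots,X_j]$. The increments are orthogonal, so Jensen's inequality gives $\operatorname{Var}Z\le\sum_j\mathbb E[(Z-\mathbb E_jZ)^2]$. Finally, $\mathbb E_jZ$ is the best $L^2$ approximation of $Z$ that does not depend on $X_j$. ∎
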